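\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{{\bf 1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Beta}{Beta}
\DeclareMathOperator{\BES}{BES}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}

\title{Principal values for intertwined Dyson Brownian motions and the scaling limit of the Jack dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gorin and Shkolnikov introduced multilevel Dyson Brownian motions as the
limit points of a Markov chain on interlacing partitions built from Jack
polynomials. For $\beta<2$, which includes the orthogonal case
$\beta=1$, particles on adjacent levels attract each other like Bessel
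processes of dimension less than one, and the limit points had not been
identified. We prove that for every $\beta>0$ the chain, started from
the packed configuration, converges. The limit is a Markov process whose
generator is a non-symmetric, uniformly elliptic operator in weighted
divergence form. It solves the Gorin-Shkolnikov equation, with drifts
understood as principal values. The proof shows that the intertwining
between levels leaves only one way to continue the motion through
collisions.
\end{abstract}

Two random matrix objects make sense for every $\beta>0$. The first is
Dyson Brownian motion, which describes how a spectrum evolves in time.
The second is the $\beta$-corners law, which describes how it depends on
the size of the matrix. For $\beta=2$, Warren \cite{War} combined them
in one Markov process of interlacing particles, where each level is
reflected off the level below.

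For general $\beta$, Gorin and Shkolnikov \cite{GS2} defined a discrete
analogue, the Jack dynamics, and proved that its diffusive rescalings are
tight. For $\beta\geq4$ they showed that there is a single limit point,
which solves an explicit stochastic differential equation. The case
$\beta=2$ gives Warren's process \cite{GS1}. Budway and Shkolnikov
\cite{BS} later proved existence and uniqueness for the equation when
$\beta>2$, and Ramanan and Shkolnikov \cite{RS} studied the intertwining
between levels directly. For $\beta<2$, to our knowledge, it has remained
open whether the Jack dynamics converges, whether its limit points are
Markov, and what equation they satisfy.

The obstacle lies in the collisions. The gap between neighbouring
particles on adjacent levels behaves like a Bessel process of dimension
$\beta/2$. When $\beta<2$, the drift is attractive and is not integrable.
Particles on three or more levels may also meet, and the equation
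says nothing about what happens next.

A one-dimensional form of this difficulty appears in Dub\'edat's work on
excursions of SLE \cite{Dub}. For $d\in(0,1)$ he attaches to a
$\BES(d+2)$ process $Y$ a second process $X$, the image of the last
boundary point that the SLE will swallow. Given the past of $Y$, the ratio
$X_t/Y_t$ is a $\Beta(d,1)$ variable. In the filtration that reveals this
variable, $X$ is a $\BES(d)$ process. No boundary rule is imposed at its
zeroes: the continuation is read off from the Beta kernel, and the
drift then turns out to be a principal value.

A similar role is played here, without SLE, by the Dixon-Anderson kernel, which is a
multivariate Beta law. Holding the Beta variables fixed while one level
moves defines a flow on the other levels. The singular drift is the
divergence of the velocity fields of these flows, and the fields are
bounded. Comparing the filtration of one level with that of the whole
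system then shows that the intertwining forces the drift to be a
principal value. As a result, {\em the Jack dynamics converges for every
$\beta>0$, to a Markov process with an explicit generator and an explicit
stochastic equation} (Theorem \ref{main}).

The first section recalls the model and treats a single level. The second
section puts the generator in divergence form. In the third section we
prove that at most one process solves the equation away from collisions
and respects the intertwining. There we use the forward-backward
martingales of Lyons and Zheng \cite{LZ}, in the manner of the uniqueness
proof for energy solutions in \cite{GP}. The last section checks that
every limit point of the Jack dynamics is such a process.

\section{Introduction and notations}

Throughout, $\theta=\beta/2>0$ and $N\geq1$ are fixed. The interior of a
set $S$ is denoted by $S^\circ$.

\subsection{Dyson Brownian motion and $\beta$-corners laws}

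Let ${\mc C}_k=\{y\in\R^k:y_1\leq\dots\leq y_k\}$ and
$\Delta(y)=\prod_{i<j}(y_j-y_i)$. Dyson Brownian motion is the solution in
${\mc C}_k$ of
\begin{equation}\label{dyson}
dY_j=dW_j+\theta\,\partial_j\log\Delta(Y)\,dt,
\end{equation}
where $W$ is a standard Brownian motion. It exists and is unique for all
$\theta>0$ (\cite{CL}). When $Y(0)=0$, the density of $Y(t)$ is
proportional to $\Delta(y)^{2\theta}e^{-|y|^2/2t}$ (\cite{RV}). The inverse
gaps $1/(y_{j+1}-y_j)$ are integrable for this density.

For $x\in{\mc C}_{k-1}$ and $y\in{\mc C}_k$, write $x\prec y$ if
$y_i\leq x_i\leq y_{i+1}$ for all $i$, and set
$$\psi(x,y)=\Delta(x)^{1-\theta}\Delta(y)^{1-\theta}\prod_{i,j}|x_i-y_j|^{\theta-1}.$$
The Dixon-Anderson kernel is the Markov kernel
$$\Lambda(y,dx)=\frac{\Gamma(k\theta)}{\Gamma(\theta)^k}\,
\frac{\Delta(x)^\theta}{\Delta(y)^\theta}\,\psi(x,y)\ind_{x\prec y}\,dx.$$

Let ${\mc G}={\mc G}_N$ be the cone of arrays $z=(z^1\prec\dots\prec z^N)$,
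of dimension $n=N(N+1)/2$. Coordinates are indexed by $a=(k,i)$, so that
$z_a=z^k_i$, and $z^{\leq k}$ denotes the first $k$ levels. Define
$$w(z)=\Delta(z^N)^\theta\prod_{k=2}^N\psi(z^{k-1},z^k),\qquad \mu(dz)=w(z)\,dz.$$
Up to a constant,
\begin{equation}\label{gibbs}
\mu(dz)=\Delta(z^N)^{2\theta}dz^N\,\Lambda(z^N,dz^{N-1})\cdots\Lambda(z^2,dz^1).
\end{equation}
In particular $\mu$ is finite on bounded sets. The $\beta$-corners law of
variance $t$ has density $\rho_t(z)$ proportional to $e^{-|z^N|^2/2t}w(z)$.

The Gorin-Shkolnikov drift is $b_{(1,1)}=0$ and, for $a=(k,i)$ with $k\geq 2$,
$$b_a(z)=\partial_a\log\psi(z^{k-1},z^k)
=(1-\theta)\Big(\sum_{j\neq i}\frac1{z^k_i-z^k_j}-\sum_{j}\frac1{z^k_i-z^{k-1}_j}\Big).$$
On ${\mc G}^\circ$ we consider the operators
$$L=\sum_a\Big(\tfrac12\partial_a^2+b_a\partial_a\Big),\qquad
\hat L_t=\sum_a\Big(\tfrac12\partial_a^2+(\partial_a\log\rho_t-b_a)\partial_a\Big).$$
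The operator $L$ preserves functions of the first $k$ levels. The operator
$\hat L_t$ preserves functions of the top level $y=z^N$, since for
$a=(N,j)$ its drift is $\theta\partial_j\log\Delta(y)-y_j/t$.

\subsection{The Jack dynamics and its individual levels}

For a partition $\lambda=(\lambda_1\geq\dots\geq\lambda_k\geq0)$, put
$\ell_i=\lambda_i+\theta(k-i)$. For a partition $\nu$ with $k-1$ parts,
write $\nu\prec\lambda$ if $\lambda_i\geq\nu_i\geq\lambda_{i+1}$. With
$g(u)=\Gamma(u+1)/\Gamma(u+\theta)$, define
\begin{align*}
J_\lambda&=\prod_{j=1}^k\frac{\Gamma(\theta)}{\Gamma(j\theta)}
\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)},\\
\Psi_{\lambda/\nu}&=\prod_{1\leq i\leq j<k}
\frac{g(\nu_i-\nu_j+\theta(j-i))\,g(\lambda_i-\lambda_{j+1}+\theta(j-i))}
{g(\lambda_i-\nu_j+\theta(j-i))\,g(\nu_i-\lambda_{j+1}+\theta(j-i))}.
\end{align*}
These are the value at $(1,\dots,1)$ and the branching coefficient of
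the Jack polynomials (\cite{Mac}, Chapter VI). By the branching rule,
$\Pi(\lambda,\nu)=\ind_{\nu\prec\lambda}\Psi_{\lambda/\nu}J_\nu/J_\lambda$
is a Markov kernel. Finally, let
$$r_i(\lambda)=\prod_{j\neq i}\Big(1+\frac\theta{\ell_i-\ell_j}\Big).$$
These numbers are bounded, because $|\ell_i-\ell_j|\geq\theta$.

The Jack dynamics is the continuous-time Markov chain on arrays
$\lambda^1\prec\dots\prec\lambda^N$ in which $\lambda^k_i$ increases by one
at rate
\begin{equation}\label{rate}
r_i(\lambda^k)\,\frac{\Pi(\lambda^k+e_i,\lambda^{k-1})}{\Pi(\lambda^k,\lambda^{k-1})}
\end{equation}
(rate $1$ if $k=1$). If the jump breaks the interlacing with higher levels,
their $i$-th parts are pushed by one to restore it. This is the chain of
\cite{GS2}, up to a constant change of speed. We start it from the packed
configuration, where all parts are $0$. We use two facts from Section 2 of
\cite{GS2}; the second is the standard consequence (\cite{RP}) of the
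preservation of Jack-Gibbs measures proved there.
\begin{itemize}
\item[(J1)] Level $k$ is a Markov chain with rates $r_i$. Its law at time $s$ is
$$m_s(\lambda)=e^{-ks}s^{|\lambda|}J_\lambda
\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)}{\Gamma(\ell_i-\ell_j+1-\theta)}
\prod_i\frac1{\Gamma(\ell_i+1)}.$$
\item[(J2)] Given the path of level $k$ up to time $s$, the levels below it
at time $s$ have law $\Pi(\lambda^k,\lambda^{k-1})\cdots\Pi(\lambda^2,\lambda^1)$.
\end{itemize}
The rescaled process is
$$Z^{\eps}_{(k,i)}(t)=\sqrt\eps\,\big(\lambda^k_{k+1-i}(t/\eps)-t/\eps\big).$$

Most of the next proposition is in \cite{GS2}. We give a proof that covers
all values of $\theta$.

\begin{Prop}\label{level}
The family $(Z^\eps)$ is tight in the Skorokhod topology as $\eps\searrow0$.
Every limit point $Z$ is continuous, and for each $k\leq N$:\\
(i) The level $Z^k$ is a Dyson Brownian motion started from $0$.\\
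(ii) For $t>0$, given the path of $Z^k$ up to time $t$, the levels below it
at time $t$ have law $\Lambda(z^k,dz^{k-1})\cdots\Lambda(z^2,dz^1)$ with $z^k=Z^k(t)$.
\end{Prop}
\begin{proof}
(i) Let $h=\sqrt\eps$ and $y_i=h(\ell_i-t/\eps)$. Up to their order and an
error $O(h)$, these are the coordinates of level $k$. By (J1) their generator is
$$D_hf=h^{-2}\sum_i\prod_{j\neq i}\Big(1+\frac{\theta h}{y_i-y_j}\Big)
\big(f(y+he_i)-f(y)\big)-h^{-1}\sum_i\partial_if.$$
Let $f$ be a symmetric polynomial. Then $\Delta\cdot D_hf$ is an
antisymmetric polynomial, so $D_hf$ is a symmetric polynomial, of degree at most
that of $f$. Expanding in $h$, we see that $D_hf$ converges coefficientwise
to $Df$, where $D$ is the generator of (\ref{dyson}). On each
finite-dimensional space of symmetric polynomials of bounded degree, it follows that
$e^{tD_h}\to e^{tD}$. Hence the expectation of any product of symmetric polynomials,
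evaluated at finitely many times, converges to its value for Dyson Brownian motion.

If $f$ is a power sum, the drift and the predictable bracket of $f(y)$ have
densities $D_hf$ and $D_h(f^2)-2fD_hf$. Their second moments are bounded on
bounded time intervals, so Aldous' criterion applies. The first $k$ power sums
define a proper continuous injection of ${\mc C}_k$, so level $k$ is tight.
Its jumps have size $h$, so its limit points are continuous. Tightness of
$(Z^\eps)$ follows.

To identify a limit point, fix finitely many times and apply an independent uniform
permutation to the coordinates at each of them. The moments of the resulting
vector are among the expectations computed above. They determine its law,
because Dyson Brownian motion has Gaussian tails.

(ii) Suppose that the rescaled $\lambda$ converges to $y\in{\mc C}_k^\circ$. We have
$\Gamma(u+c)/\Gamma(u)\sim u^c$, and the $k-1$ factors
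$g(0)$ in $\Psi_{\lambda/\nu}$ equal $1/\Gamma(\theta)$. So the rescaled weights
$\Pi(\lambda,\cdot)$ converge pointwise, inside the interlacing region, to the
density of $\Lambda(y,\cdot)$. By Scheff\'e's lemma the measures converge
weakly. Since $Z^k(t)\in{\mc C}_k^\circ$ a.s., (J2) passes to the limit.
\end{proof}

\section{Frozen Beta variables}

Let $x\prec y$ interlace strictly, with $y\in{\mc C}_k$. Put
$P(\zeta)=\prod_j(\zeta-y_j)$ and $Q(\zeta)=\prod_i(\zeta-x_i)$, and expand:
\begin{equation}\label{frac}
\frac{Q(\zeta)}{P(\zeta)}=\sum_j\frac{p_j}{\zeta-y_j},\qquad
\frac{P(\zeta)}{Q(\zeta)}=\zeta-m-\sum_i\frac{q_i}{\zeta-x_i}.
\end{equation}
The following changes of variables are classical (\cite{And,FR}).
\begin{itemize}
\item For fixed $y$, the map $x\mapsto p$ is a diffeomorphism onto the open
simplex, with Jacobian $\Delta(x)/\Delta(y)$. It sends $\Lambda(y,\cdot)$ to the
Dirichlet law with parameters $(\theta,\dots,\theta)$.
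\item For fixed $x$, the map $y\mapsto(m,q)$ is a diffeomorphism onto
$\R\times(0,\infty)^{k-1}$, with Jacobian $\Delta(y)/\Delta(x)$. It sends
$\Delta(x)^{-\theta}\Delta(y)^\theta\psi(x,y)\,dy$ to $dm\prod_iq_i^{\theta-1}dq_i$.
\end{itemize}
In both cases the image measure does not depend on the level that is held
fixed. We can therefore move either level and carry the other along. It turns
out that the same matrix governs both motions.

\begin{Lem}\label{overlap}
Let $A_{ij}=q_ip_j/(x_i-y_j)^2$. Then $A_{ij}>0$, $\sum_jA_{ij}=1$, and
$$\frac{\partial x_i}{\partial y_j}\Big|_{p}=A_{ij}=\frac{\partial y_j}{\partial x_i}\Big|_{m,q}.$$
\end{Lem}
\begin{proof}
The $x_i$ are the zeroes of the first function in (\ref{frac}) and the $y_j$
are the zeroes of the second. The two functions are reciprocal, so
$$\sum_j\frac{p_j}{(x_i-y_j)^2}=-(Q/P)'(x_i)=\frac1{q_i},\qquad (P/Q)'(y_j)=\frac1{p_j}.$$
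The first identity gives the row sums. Implicit differentiation gives the two derivatives.
\end{proof}

For matrix ensembles, $A_{ij}$ is a squared overlap between eigenvectors of
consecutive minors; compare \cite{ANM}.

For $z\in{\mc G}^\circ$, let $A^k$ be this matrix for the pair $(z^k,z^{k+1})$.
For $a=(k,i)$ and $c=(l,j)$ with $k<l$, set
$A_{ac}=(A^kA^{k+1}\cdots A^{l-1})_{ij}\in(0,1]$. Define vector fields on ${\mc G}^\circ$ by
$$V_a=e_a+\sum_{c\text{ above }a}A_{ac}\,e_c-\sum_{c\text{ below }a}A_{ca}\,e_c,$$
where ``above'' and ``below'' refer to strictly higher and lower levels.
The matrix $(V_{ac})$ of their components is the identity plus a bounded
antisymmetric matrix.

Divergences will be weighted. For fields $F$ on ${\mc G}^\circ$ and $G$ on ${\mc C}_N^\circ$,
$$\dv F=w^{-1}\sum_a\partial_a(wF_a),\qquad
\dv_0G=\Delta^{-2\theta}\sum_j\partial_j(\Delta^{2\theta}G_j).$$
There are two ways of extending a field to ${\mc G}^\circ$.
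\begin{itemize}
\item Use the coordinates $(z^{\leq N-1},m,q)$, where $(m,q)$ describes the top
level. A field $F$ on ${\mc G}_{N-1}^\circ$ extends to a field $F^\uparrow$ with no
component along $(m,q)$.
\item Use the coordinates $(z^N,p^N,\dots,p^2)$, where $p^k$ describes $z^{k-1}$ given
$z^k$. A field $G$ on ${\mc C}_N^\circ$ extends to a field $G^\downarrow$ with no
component along the $p^k$.
\end{itemize}
By Lemma \ref{overlap}, $|F^\uparrow|\leq C|F|$ and $|G^\downarrow|\leq C|G|$.

\begin{Prop}\label{divform}
(i) We have $\dv F^\uparrow=\dv F$, the right-hand side being computed on
${\mc G}_{N-1}$, and $\dv G^\downarrow=\dv_0G$.\\
(ii) If $a$ is below the top level, $V_a$ is the extension $\uparrow$ of the
field $V_a$ for $N-1$ levels. If $a=(N,j)$, then $V_a=2e_a-e_j^\downarrow$.\\
(iii) For all $a$, $b_a=\frac12\dv V_a$. Consequently
$$Lf=\dv F_f,\qquad\text{where }F_f=\tfrac12\sum_a(\partial_af)\,V_a.$$
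\end{Prop}
\begin{proof}
(i) In the first system of coordinates, $\mu$ is the product of the measure
$\mu$ for $N-1$ levels and a fixed measure in $(m,q)$. In the second, by
(\ref{gibbs}), it is the product of $\Delta(z^N)^{2\theta}dz^N$ and Dirichlet laws.

(ii) This is Lemma \ref{overlap} together with the chain rule.

(iii) Below the top level, use (i), (ii) and induction on $N$. For $a=(N,j)$,
$$\tfrac12\dv V_a=\partial_a\log w-\theta\,\partial_j\log\Delta(z^N)=b_a.$$
The formula for $L$ follows, since antisymmetry gives
$\sum_{a,c}V_{ac}\partial_a\partial_cf=\sum_a\partial_a^2f$.
\end{proof}

Let $H$ be the Hilbert space of functions $f\in L^2(\mu)$ whose weak gradient
in ${\mc G}^\circ$ belongs to $L^2(\mu)$. The bilinear form
\begin{equation}\label{form}
{\mc E}(f,g)=\int F_f\cdot\nabla g\,d\mu=\frac12\int\sum_{a,c}V_{ac}\,\partial_af\,\partial_cg\,d\mu
\end{equation}
is bounded on $H$, and ${\mc E}(f,f)=\frac12\int|\nabla f|^2d\mu$. By the Lax-Milgram
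and Hille-Yosida theorems, it defines a contraction semigroup $(P_t)$ on $L^2(\mu)$.
Its generator ${\mc L}$ is characterized by
${\mc E}(u,g)=-\int g\,{\mc L}u\,d\mu$ for all $g\in H$.

The weight $w$ may vanish or blow up on faces of ${\mc G}$ of any codimension,
so the next lemma needs a proof. We use a chaining argument as in \cite{HK}.

\begin{Lem}\label{dense}
The restrictions of functions in $C_c^\infty(\R^n)$ are dense in $H$.
\end{Lem}
\begin{proof}
Write $w=\prod_\xi\xi^{\alpha_\xi}$. Here $\xi$ runs over the $M$ differences
of two coordinates on the same level or on adjacent levels, with signs
chosen so that ${\mc G}=\{\xi\geq0\text{ for all }\xi\}$. Let $B(z,r)$ denote balls in ${\mc G}$.
Fix a closed Euclidean ball $Q\subset{\mc G}^\circ\cap B(0,1)$ and put
$Q(z,r)=z+rQ\subset B(z,r)$. On $Q(z,r)$, each $\xi$ is comparable to $\xi(z)+r$.

We first claim that, uniformly in $z\in{\mc G}$ and $r>0$,
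\begin{equation}\label{vol}
\mu(B(z,r))\asymp r^n\prod_\xi(\xi(z)+r)^{\alpha_\xi}.
\end{equation}
The lower bound comes from $Q(z,r)$. For the upper bound we may take $r=1$,
by homogeneity. By Hoffman's lemma \cite{Hof}, there is a constant $C_0$ with the following
property: for any set $S$ of forms, each $z\in{\mc G}$ is within distance
$C_0\max_{\xi\in S}\xi(z)$ of a point of ${\mc G}$ at which all the forms in $S$ vanish.

Let $K=10(C_0+1)$. There is $R\in\{1,K,\dots,K^M\}$ such that no $\xi(z)$ lies
in $(R,KR]$. Take $S=\{\xi:\xi(z)\leq R\}$, and let $z'$ be the point given by Hoffman's
lemma. The forms outside $S$ are positive at $z'$, and they are comparable to
$\xi(z)+1$ on $B(z,1)$. For $\xi\in S$ we have $\xi(z)+1\asymp1$. Moreover
$$\int_{B(z,1)}\prod_{\xi\in S}\xi^{\alpha_\xi}\leq
\int_{|v|\leq C_0K^M+1}\ \prod_{\xi\in S}\xi(v)^{\alpha_\xi}\ind_{\xi(v)>0}\,dv.$$
The last integrand is homogeneous, and near $v=0$ it is comparable to
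$w(z'+v)\ind_{\mc G}(z'+v)$, which is integrable. So the integral is finite. It depends only on $S$,
and (\ref{vol}) follows. In particular $\mu$ is doubling.

Let $f\in H$, and let $f(z,r)$ be its Lebesgue average over $Q(z,r)$.
On the convex hull of $Q(z,r)\cup Q(z,r/2)$, each $\xi$ is still comparable to
$\xi(z)+r$. The Euclidean Poincar\'e inequality on this convex set, and
(\ref{vol}), give
$$|f(z,r)-f(z,r/2)|\leq\frac{Cr}{\mu(B(z,r))}\int_{B(z,r)}|\nabla f|\,d\mu.$$
If $z'\in B(z,r)$, the same argument bounds $|f(z,r)-f(z',r)|$, with $B(z,2r)$
on the right. Summing over dyadic scales, we get for a.e.\ $z'\in B(z,r)$
$$|f(z')-f(z,r)|\leq Cr\,{\mc M}\big(|\nabla f|\ind_{B(z,2r)}\big)(z'),$$
where ${\mc M}$ is the Hardy-Littlewood maximal operator of $\mu$. Since $\mu$ is
doubling, ${\mc M}$ is bounded on $L^2(\mu)$. Hence
\begin{equation}\label{poinc}
\int_{B(z,r)}|f-f(z,r)|^2d\mu\leq Cr^2\int_{B(z,2r)}|\nabla f|^2d\mu.
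\end{equation}

Functions with bounded support are dense in $H$, so assume that $f$ is one of them.
Take a maximal $r$-separated set $(z_j)$ in ${\mc G}$. Take functions
$\varphi_j\in C_c^\infty(\R^n)$ that form a partition of unity on ${\mc G}$, with $\varphi_j$
supported within distance $2r$ of $z_j$ and $|\nabla\varphi_j|\leq C/r$. Put
$f_r=\sum_jf(z_j,2r)\varphi_j$. On ${\mc G}$,
$$f_r-f=\sum_j(f(z_j,2r)-f)\varphi_j,\qquad \nabla f_r=\sum_j(f(z_j,2r)-f)\nabla\varphi_j.$$
By (\ref{poinc}) and bounded overlap, $f_r\to f$ in $L^2(\mu)$ as $r\searrow 0$,
and $f_r$ stays bounded in $H$. So $f_r\to f$ weakly in $H$. A closed subspace
is weakly closed, which gives the result.
\end{proof}

\section{Principal values for intertwined solutions}

A continuous ${\mc G}$-valued process $Z$ with $Z(0)=0$ will be called an
{\em intertwined solution} if the following conditions hold for each $k\leq N$.
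In them, $\rho_t$ and $\hat L_t$ are the objects for $k$ levels.
\begin{itemize}
\item[(a)] The level $Z^k$ is a Dyson Brownian motion, and $Z^{\leq k}(t)$ has
density $\rho_t$ for $t>0$.
\item[(b)] For $f\in C_c^\infty({\mc G}_k^\circ)$, the process
$$M^f_t=f(Z^{\leq k}(t))-\int_0^tLf(Z^{\leq k}(r))\,dr$$
is a martingale in the natural filtration $({\mc F}_t)$ of $Z$.
\item[(c)] Let $f\in C_c^\infty({\mc G}_k^\circ)$, or let $f\in C_c^\infty({\mc C}_k^\circ)$
be a function of level $k$ only. For $T>0$, the process
$$\hat M^f_t=f(Z^{\leq k}(t))-\int_t^T\hat L_rf(Z^{\leq k}(r))\,dr,\qquad 0<t\leq T,$$
is a backward martingale for the $\sigma$-fields $\sigma(Z^{\leq k}(r),r\geq t)$.
\end{itemize}
All these test functions vanish near the collisions of the particles on which
they depend, so no boundary rule is prescribed. The second class of functions in (c)
expresses the intertwining: given the present state of level $k$, the lower levels
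say nothing more about its past.

In this section $Z$ is an intertwined solution and $Y=Z^N$. We fix $0<s<T$.
Limits of Riemann sums are taken in probability, along deterministic partitions whose
mesh tends to $0$.

\begin{Lem}\label{BM}
There are a standard $n$-dimensional $({\mc F}_t)$-Brownian motion $B$ and a standard
backward Brownian motion $\hat B$ with the following properties. For all the
functions in (b), $dM^f=\nabla f\cdot dB$. For all the functions in (c) with
$k=N$, $d\hat M^f=\nabla f\cdot d\hat B$. The forward Brownian motion associated with
$Z^{\leq k}$ consists of the first $k$ levels of $B$.
\end{Lem}
\begin{proof}
The test functions in (b) are stable under products, so
$d\langle M^f,M^g\rangle=\nabla f\cdot\nabla g\,dt$. Partition ${\mc G}^\circ$ into
Borel sets $E_1,E_2,\dots$ with compact closures in ${\mc G}^\circ$. Choose
$f_{l,a}\in C_c^\infty({\mc G}^\circ)$ equal to $z_a$ near $\overline{E_l}$, and put
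$$B_a=\sum_l\int\ind_{E_l}(Z)\,dM^{f_{l,a}}.$$
The terms are orthogonal, and by (a), $Z(t)\in{\mc G}^\circ$ for almost every $t$. So the
series converges and $\langle B_a,B_c\rangle_t=\delta_{ac}t$. For any $f$ in (b),
the martingale $M^f-\int\nabla f\cdot dB$ has zero bracket, hence vanishes. The same
construction for $Z^{\leq k}$ therefore returns the first $k$ levels of $B$.
The backward case is identical.
\end{proof}

For a Borel vector field $F$ on ${\mc G}^\circ$, let $\|F\|^2=\int_s^T\E|F(Z(r))|^2dr$.
If this is finite, define for $t\in[s,T]$
\begin{equation}\label{I}
I_t(F)=-\int_s^tF(Z)\cdot dB-\int_s^tF(Z)\cdot d\hat B+\int_s^tF^N(Z(r))\cdot\frac{Y(r)}r\,dr.
\end{equation}
Here $F^N$ is the top level of $F$, and the second term is the It\^o integral for the
time-reversed process, which runs from $t$ down to $s$. By the Doob and
Cauchy-Schwarz inequalities,
\begin{equation}\label{energy}
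\E\sup_{s\leq t\leq T}|I_t(F)|\leq C\|F\|.
\end{equation}
Smooth fields with compact support in ${\mc G}^\circ$ will be called test fields.
They are dense for $\|\cdot\|$.

\begin{Lem}\label{LZ}
(i) If $F$ is a test field, then $I_t(F)=\int_s^t\dv F(Z(r))\,dr$.\\
(ii) If $\|F\|<\infty$, then $I(F)$ has zero quadratic variation.
\end{Lem}
\begin{proof}
(i) Choose $h_a\in C_c^\infty({\mc G}^\circ)$ equal to $z_a$ near the support of $F$.
The processes $F_a(Z)$ and $h_a(Z)$ are semimartingales in both directions of time.
So the symmetric Riemann sums for $\sum_a\int F_a(Z)\,dh_a(Z)$ converge to a
Stratonovich integral in each direction. These sums change sign when time is reversed.
Hence the two Stratonovich integrals add up to zero:
$$0=\int F\cdot dB+\int F\cdot d\hat B+\int\Big(\sum_a\partial_aF_a+F\cdot\nabla\log\rho_r\Big)dr.$$
The last integrand equals $\dv F-F^N\cdot Y/r$.

(ii) For a test field $F'$, the process $I(F')$ has finite variation by (i). For each of the two
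martingales in $I(F-F')$, the sum of squared increments has expectation at most
$\|F-F'\|^2$. The remaining term is continuous with finite variation. Now let $F'\to F$.
\end{proof}

The same construction applies to $Y$ alone. In its own filtration, $Y$ is driven by
the Brownian motion $W$ of (\ref{dyson}). Backward in time, by Lemma \ref{BM},
its martingales are integrals with respect to the top level $\hat B^N$ of $\hat B$.
For a field $G$ on ${\mc C}_N^\circ$ we thus set
\begin{equation}\label{I0}
I^0_t(G)=-\int_s^tG(Y)\cdot dW-\int_s^tG(Y)\cdot d\hat B^N+\int_s^tG(Y(r))\cdot\frac{Y(r)}r\,dr.
\end{equation}
The proof of Lemma \ref{LZ} shows that $I^0_t(G)=\int_s^t\dv_0G(Y)\,dr$ for test fields.
The forward Brownian motions in (\ref{I}) and (\ref{I0}) are different, but the
backward one is the same. This is what determines the motion at collisions.

\begin{Prop}\label{SDE}
For every $a$ and $t\in[s,T]$, almost surely,
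$$Z_a(t)-Z_a(s)=B_a(t)-B_a(s)+\tfrac12I_t(V_a).$$
\end{Prop}
\begin{proof}
We argue by induction on $N$. The process $Z^{\leq N-1}$ is an intertwined solution;
let $I'$ be the associated functional. We claim that for bounded fields
\begin{equation}\label{lift}
I(F^\uparrow)=I'(F),\qquad I(G^\downarrow)=I^0(G).
\end{equation}
By (\ref{energy}), it is enough to check this when $F$ and $G$ are test fields.
Let $\chi_l(m,q)$ be smooth compactly supported functions that increase to $1$.
Then $\chi_lF^\uparrow$ is a test field on ${\mc G}^\circ$. Since $F^\uparrow$ has no
component along $(m,q)$, Proposition \ref{divform} (i) gives
$\dv(\chi_lF^\uparrow)=\chi_l\dv F$. Apply Lemma \ref{LZ} (i) and let $l\to\infty$ to
get the first identity. The second is obtained in the same way, with
cutoffs in the variables $p^k$.

If $a$ is below the top level, the proposition follows from the induction hypothesis,
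Proposition \ref{divform} (ii), Lemma \ref{BM} and (\ref{lift}).

Let now $a=(N,j)$. Choose cutoffs $\chi_l\in C_c^\infty({\mc C}_N^\circ)$ that increase to $1$ and satisfy
$$|\nabla\chi_l|\leq\frac Cl+C\sum_i\frac{\ind_{y_{i+1}-y_i\leq 2/l}}{y_{i+1}-y_i}.$$
The inverse gaps are integrable, so the limit of $I^0(\chi_le_j)$ gives
$$I^0_t(e_j)=2\theta\int_s^t\partial_j\log\Delta(Y)\,dr.$$
Write $\delta$ for increments over $[s,t]$. Subtracting (\ref{I0}) from (\ref{I}), the
backward integrals cancel, and $I_t(e_a)-I^0_t(e_j)=\delta W_j-\delta B_a$.
Since $V_a=2e_a-e_j^\downarrow$, we obtain
$$\tfrac12I_t(V_a)=I_t(e_a)-\tfrac12I^0_t(e_j)
=\delta W_j+\theta\int_s^t\partial_j\log\Delta(Y)\,dr-\delta B_a=\delta Y_j-\delta B_a,$$
where the last step is (\ref{dyson}).
\end{proof}

Thus $Z$ is the sum of a Brownian motion and a process with zero quadratic
variation. We now derive its It\^o formula.

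\begin{Lem}\label{ito}
For $f\in H$ and $t\in[s,T]$, almost surely,
$$f(Z(t))-f(Z(s))=\int_s^t\nabla f(Z)\cdot dB+I_t(F_f).$$
\end{Lem}
\begin{proof}
Let $\Phi\in C_c^\infty(\R^n)$ and let $F$ be a bounded field. For a partition
$(t_i)$ of $[s,t]$, put
$$S(F)=\sum_i\Phi(Z(t_i))\big(I_{t_{i+1}}(F)-I_{t_i}(F)\big).$$
We claim that
\begin{equation}\label{chain}
S(F)\longrightarrow I_t(\Phi F)-\int_s^tF\cdot\nabla\Phi(Z)\,dr.
\end{equation}
For a test field this follows from Lemma \ref{LZ} (i), because
$\Phi\dv F=\dv(\Phi F)-F\cdot\nabla\Phi$. The right-hand side of (\ref{chain}) is
continuous in $F$. So it is enough to show that $S(F)$ is small in probability,
uniformly over fine partitions, when $\|F\|$ is small.

The first and third terms of (\ref{I}) contribute at most $C\|F\|$ in $L^1$. So does
the second term, once $\Phi(Z(t_i))$ is replaced by $\Phi(Z(t_{i+1}))$, since the
sum is then a backward martingale. The error in this replacement is at most
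$$C\Big(\sum_i|Z(t_{i+1})-Z(t_i)|^2\Big)^{1/2}
\Big(\sum_i\Big|\int_{t_i}^{t_{i+1}}F\cdot d\hat B\Big|^2\Big)^{1/2}.$$
The first factor is bounded in probability, by Proposition \ref{SDE} and Lemma \ref{LZ} (ii).
The second has $L^2$ norm at most $\|F\|$. This proves (\ref{chain}).

Let $f\in C_c^\infty(\R^n)$. The quadratic covariations of $Z$ are those of $B$, so
Taylor's formula and Proposition \ref{SDE} give
$$f(Z(t))-f(Z(s))=\int_s^t\nabla f\cdot dB+\frac12\int_s^t\sum_a\partial_a^2f\,dr
+\lim\sum_aS_a(V_a/2),$$
where $S_a$ is the sum $S$ for $\Phi=\partial_af$. By (\ref{chain}), the limit is
$$I_t(F_f)-\frac12\int_s^t\sum_aV_a\cdot\nabla\partial_af\,dr.$$
As $\sum_aV_a\cdot\nabla\partial_af=\sum_a\partial_a^2f$, the formula holds for smooth $f$.

Finally, $\rho_r\leq Cw$ for $r\in[s,T]$. Each term of the formula is therefore a
continuous function of $f\in H$ with values in $L^1$, and Lemma \ref{dense} concludes the proof.
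\end{proof}

\begin{Prop}\label{unique}
For $0<s<T$ and $f\in L^2(\mu)$,
$$\E\big(f(Z(T))\,|\,{\mc F}_s\big)=P_{T-s}f(Z(s)).$$
In particular, all intertwined solutions have the same law.
\end{Prop}
\begin{proof}
Consider $-\dv$ as an operator from $L^2(\mu;\R^n)$ to $L^2(\mu)$, defined on test fields.
As $w$ is smooth and positive in ${\mc G}^\circ$, its adjoint is the gradient with
domain $H$. Its closure is therefore the adjoint of this gradient.

Let $u$ belong to the domain of ${\mc L}$. Then
$\int F_u\cdot\nabla g\,d\mu=-\int g\,{\mc L}u\,d\mu$ for all $g\in H$. By the previous
paragraph, there are test fields $F_l$ such that $F_l\to F_u$ and
$\dv F_l\to{\mc L}u$ in $L^2(\mu)$. Hence $I_t(F_u)=\int_s^t{\mc L}u(Z)\,dr$. By Lemma
\ref{ito}, the process $u(Z(t))-\int_s^t{\mc L}u(Z)\,dr$ is a martingale on $[s,T]$.

Let $\eta$ be bounded and ${\mc F}_s$-measurable. Define $h_t$ by
$\E(\eta f(Z(t)))=\int fh_t\,d\mu$. We have $|h_t|\leq C\rho_t/w$, so $(h_t)_{s\leq t\leq T}$
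is bounded in $L^2(\mu)$. It is weakly continuous, because $Z$ is continuous.
The martingale property says that
$$\frac d{dt}\int uh_t\,d\mu=\int({\mc L}u)\,h_t\,d\mu$$
for $u$ in the domain of ${\mc L}$. It follows that $\int(P_{T-t}f)\,h_t\,d\mu$ does not
depend on $t$, first for $f$ in the domain and then for all $f\in L^2(\mu)$. This is
the stated identity. Together with (a), it determines the finite-dimensional
distributions of $Z$.
\end{proof}

\section{Proof of convergence of the Jack dynamics}

It remains to connect the discrete model with the previous section. Since the
definition of an intertwined solution involves no boundary rule, the rates
only need to be expanded away from collisions.

\begin{Lem}\label{limit}
Every limit point of $(Z^\eps)$ is an intertwined solution.
\end{Lem}
\begin{proof}
Condition (a) follows from Proposition \ref{level} and (\ref{gibbs}).

Fix $k$ and a compact subset of ${\mc G}_k^\circ$, and let $h=\sqrt\eps$. While
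the first $k$ levels of $Z^\eps$ are in this set, all gaps between their parts are of order
$1/h$. For small $\eps$ there is then no blocking or pushing among these levels.
A unit shift of $u$ multiplies $\Gamma(u+c)/\Gamma(u)$ by $1+c/u$, and it multiplies
$g(u)$ by $1+(1-\theta)/u+O(u^{-2})$. In (\ref{rate}), the first-order term of $r_i$
cancels that of $J_{\lambda}/J_{\lambda+e_i}$, and the ratio of the $\Psi$'s remains.
So the coordinate $z_a$ jumps by $h$ at rate
\begin{equation}\label{fwd}
h^{-2}\big(1+hb_a(z)+O(h^2)\big),
\end{equation}
and it moves at velocity $-1/h$ between jumps. These rates do not depend on the
levels above $k$. Hence the generator of $Z^\eps$, applied to
$f\in C_c^\infty({\mc G}_k^\circ)$, converges uniformly to $Lf$. This gives (b).

For (c), reverse time in the chain formed by the first $k$ levels. The reversed rate
from $z$ to $z-he_a$ is the forward rate from $z-he_a$ to $z$, multiplied by the ratio of
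the probabilities of these two states. By (J1) and (J2), the probabilities are
explicit products of Gamma functions. The same expansion shows that the ratio is
$1-h\,\partial_a\log\rho_t(z)+O(h^2)$, uniformly for $z$ in our compact set and for $t$ in a
compact subset of $(0,\infty)$. The Gaussian factor of $\rho_t$ comes from
$\ell_i/s=1+hy/t+O(h^2)$, where $s=t/\eps$ and $y$ is the corresponding coordinate of
level $k$. With (\ref{fwd}), the reversed chain jumps by $-he_a$ at rate
$$h^{-2}\big(1+h(b_a-\partial_a\log\rho_t)+O(h^2)\big),$$
and it moves at velocity $1/h$. Its generator thus converges uniformly to $\hat L_t$
on the first class of test functions in (c).

By the Markov property and (J2), the past of level $k$ depends on the present and
future of the first $k$ levels only through the present state of level $k$.
So the reversal of level $k$ is a Markov chain for the $\sigma$-fields of (c). By (J1),
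its rates are
$$r_i(\lambda-e_i)\,\frac{m_s(\lambda-e_i)}{m_s(\lambda)}
=\frac{\ell_i}s\prod_{j\neq i}\Big(1-\frac\theta{\ell_i-\ell_j}\Big).$$
On compact subsets of ${\mc C}_k^\circ$, the rate for the coordinate $y_j$ is therefore
$1+h(y_j/t-\theta\partial_j\log\Delta(y))+O(h^2)$ in the original time scale. This gives
$\hat L_t$ on the second class of test functions.

All the functionals involved are bounded, and they are continuous at continuous
paths. So the martingale identities pass to the limit.
\end{proof}

\begin{thm}[Multilevel Dyson Brownian motion]\label{main}
Let $\beta>0$ and $N\geq1$. As $\eps\searrow0$, the rescaled Jack dynamics $Z^\eps$,
started from the packed configuration, converges in law to a continuous process $Z$.
This process is the unique intertwined solution, and it has the following properties.\\
(i) Each level is a $\beta$-Dyson Brownian motion. Given its past, the levels below it
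are distributed according to the Dixon-Anderson kernels.\\
(ii) The process $Z$ is Markov. Its transitions between positive times are given by
the semigroup $(P_t)$ of the form (\ref{form}).\\
(iii) There is a standard Brownian motion $B$ in the filtration of $Z$ such that, for
$a=(k,i)$ and $0<s<t$,
$$Z_a(t)-Z_a(s)=B_a(t)-B_a(s)+p.v.\!\int_s^tb_a(Z(r))\,dr,$$
where
\begin{equation}\label{pv}
p.v.\!\int_s^tb_a(Z(r))\,dr=\lim_{l\to\infty}\int_s^t
\Big(\chi_lb_a+\tfrac12V_a\cdot\nabla\chi_l\Big)(Z^{\leq k}(r))\,dr.
\end{equation}
Here $V_a$ is the field for $k$ levels, and the $\chi_l\in C_c^\infty({\mc G}_k^\circ)$ are any functions with values in $[0,1]$ that
converge pointwise to $1$. The limit exists in $L^1$, does not depend on
$(\chi_l)$, and has zero quadratic variation as a function of $t$.
\end{thm}
\begin{proof}
By Proposition \ref{level} the family is tight. By Lemma \ref{limit} and
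Proposition \ref{unique} it has a single limit point, which is the unique
intertwined solution. The same two propositions give (i) and (ii).

For (iii), apply the previous section to $Z^{\leq k}$. By Proposition \ref{divform} (iii),
the integrand in (\ref{pv}) is $\frac12\dv(\chi_lV_a)$. So the integral equals
$\frac12I_t(\chi_lV_a)$, by Lemma \ref{LZ} (i). Since $V_a$ is bounded, (\ref{energy}) shows that this
converges to $\frac12I_t(V_a)$. We conclude with Proposition \ref{SDE} and Lemma \ref{LZ} (ii).
By Lemma \ref{BM}, the same $B$ serves for all $k$.
\end{proof}

To see why (\ref{pv}) deserves its name, take $\theta<1$ and consider the model of one
particle attracted by one Brownian motion. The gap $u$ is a multiple of a $\BES(\theta)$ process,
and the integrand becomes $u^{1-\theta}(u^{\theta-1}\chi_l)'$. Let $(\ell^u)$ be the local times
of the gap relative to $u^{\theta-1}du$. By the occupation formula, the limit is
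$(\theta-1)\int_0^\infty(\ell^u-\ell^0)u^{\theta-2}du$. This is the principal value used in
\cite{Ber,Dub}.

When $\beta>2$, no counterterm is needed.

\begin{Cor}
If $\beta>2$, the principal values in Theorem \ref{main} are absolutely convergent
integrals. Thus the Jack dynamics converges to a solution of the equation
$dZ_a=dB_a+b_a(Z)\,dt$ of \cite{GS2,BS}.
\end{Cor}
\begin{proof}
Let $x\prec y$ be consecutive levels, and put $\delta=y_{j+1}-y_j$. We have
$\sum_lp_l/(x_j-y_l)=0$. If $x_j-y_j\leq\delta/2$, the negative terms of this sum have total size at
most $2/\delta$. In all cases, then, $1/(x_j-y_j)\leq2/(p_j\delta)$. A symmetric bound holds for
$y_{j+1}-x_j$.

Under $\rho_t$, the vector $p$ is independent of $y$. The variable $1/\delta$ is integrable, and so is $1/p_j$
when $\theta>1$. Hence $1/\xi$ is integrable for each of the linear forms $\xi$
that define ${\mc G}_k$, and so is $b_a$. Choose the $\chi_l$ such that
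$|\nabla\chi_l|\leq C/l+C\sum_\xi\xi^{-1}\ind_{\xi\leq2/l}$. The second term in (\ref{pv}) then tends to $0$ in $L^1$.
\end{proof}

We end with three questions that these arguments leave open. We have treated the packed
initial configuration, for which (J1) makes the reversed rates explicit;
general initial conditions would need a substitute for this formula. Our uniqueness
statement is in law, and pathwise uniqueness for the equation in Theorem \ref{main} (iii)
is a natural next problem when $\beta<2$. Lastly, one would like an excursion theory for $Z$ away
from its collisions, including those that involve three or more levels.

\end{document}
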